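\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\best}{\operatorname{best}}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}

\title{Minimum Cuts in Surface Graphs via Few Crossing Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chambers, Erickson, Fox, and Nayyeri proved that minimum $(s,t)$-cuts and global minimum cuts in an undirected edge-weighted graph, embedded on an orientable surface of genus $g$, can be computed in $g^{O(g)}n\log\log n$ time or in $2^{O(g)}n\log n$ time. Their two bounds come from two different algorithms. We give a simpler proof with one deterministic algorithm, which runs in $2^{O(g)}n\log\log n$ time and therefore meets both bounds. The same method finds a minimum-weight even subgraph in any $\Z_2$-homology class of a surface with $b$ boundary components in $2^{O(g+b)}n\log\log n$ time.

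We cut the surface into a polygon and show that shortest paths to its corners determine a short list of crossing sequences that includes one for an optimal cycle in every nonzero class. The argument uses only the fact that two paths with alternating endpoints in a disk must meet. Each listed sequence is then handled by one planar minimum cut.
\end{abstract}

\section{Introduction}

A minimum cut in a planar graph is dual to a cycle, and the fastest planar algorithms search for that cycle directly. On other surfaces, the dual of a minimum $(s,t)$-cut is a lightest union of cycles in a prescribed homology class. If we slice the surface into a polygon, each of these cycles crosses the sides of the polygon in some sequence, and once that sequence is known, finding the cycle is again a planar problem. The difficulty is that there are many sequences to try.

Chambers, Erickson, Fox, and Nayyeri~\cite{CEFN} deal with this difficulty in two ways. Their first algorithm tries every crossing pattern allowed by a topological bound and takes $g^{O(g)}n\log\log n$ time. Their second runs a multiple-source shortest-path algorithm on a covering surface of exponential genus and takes $2^{O(g)}n\log n$ time.

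In this paper we let the edge weights choose the sequences. Suppose we know the first few sides that an optimal path crosses, and we want to predict the next. Between any two candidates lies a corner of the polygon. Our path cannot cross a suitable optimal path from the same source to that corner, and this rules out one candidate, unless the two paths have had the same crossing sequence so far. Such coincidences are rare, because there are few paths to corners. As a result, only $2^{O(g)}$ sequences need to be tried, and both kinds of minimum cut can be found in $2^{O(g)}n\log\log n$ time.

\subsection{Past results}

\subsubsection*{Minimum cuts}

The dual approach to planar minimum $(s,t)$-cuts goes back to Itai and Shiloach~\cite{IS} and Reif~\cite{Reif}. Italiano, Nussbaum, Sankowski, and Wulff-Nilsen~\cite{INSW} brought its running time down to $O(n\log\log n)$, and \L\k{a}cki and Sankowski~\cite{LS} obtained the same bound for planar global minimum cuts. The theorem for surface graphs was developed in three conference papers~\cite{CEN,EN,EFN} and consolidated in~\cite{CEFN}, which is the work closest to ours.

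Global minimum cuts in general graphs can now be found deterministically in $O(|E|\operatorname{polylog}|V|)$ time~\cite{HLRW}, and Gholami and Hajiaghayi~\cite{GH} recently announced a faster Monte Carlo algorithm with constant success probability. These results do not give the deterministic bounds of~\cite{CEFN}, and they do not apply to $(s,t)$-cuts.

\subsubsection*{Crossing sequences}

Kutz~\cite{Kutz} computes shortest nontrivial cycles by gluing copies of a polygon along each of $g^{O(g)}$ crossing sequences. Fox~\cite{Fox} reduced the number of sequences to $2^{O(g)}$, using the fact that a shortest nontrivial cycle crosses each loop of a greedy system at most twice. That fact is not available for a prescribed homology class, where the crossing bound of~\cite{CEFN} grows with $g$.

Our counting argument adapts two ideas from the study of geodesics on polyhedra. One is the ``one angle, one split'' principle of Chen and Han~\cite{CH}, which limits how the edge sequences from one source can branch. The other is to group together sources whose shortest paths to the vertices look alike, as Agarwal, Aronov, O'Rourke, and Schevon~\cite{AAOS} do to compute a superset of all shortest-path edge sequences of a convex polytope.

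\subsection{New results and organization}

In Section~\ref{S:disk}, we slice the surface into a disk and encode walks by their crossing sequences. Section~\ref{S:list} contains the new step, which lists $2^{O(g+b)}$ sequences that suffice for every homology class. In Section~\ref{S:st}, we use this list to compute minimum-weight homologous subgraphs and minimum $(s,t)$-cuts. Section~\ref{S:global} treats global minimum cuts.

From~\cite{CEFN} we keep the translation of cuts into homology, the use of parity signatures, the assembly of even subgraphs from cycles, and one exchange argument for global cuts. We prove each of these in the form we need. We no longer need the crossing bound for non-crossing cycle decompositions, weighted triangulations, the embedding of the homology cover, or multiple-source shortest paths on surfaces~\cite{CCE,EFL}. For global cuts, we also dispense with tight arcs and shortest contractible cycles. The only algorithms we import are the three in Section~\ref{SS:tools}, all of which are used in~\cite{CEFN} as well. We make no attempt to optimize the constants in the exponents.

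\section{Notation and Terminology}

\subsection{Embeddings and homology}

All surfaces are compact, connected, and orientable. All graphs are undirected and have non-negative edge weights; $w(X)$ denotes the total weight of $X$. Embeddings are \EMPH{cellular}: every face is an open disk, and every boundary component of the surface is a cycle of the graph. We write $n$ for the number of edges. A simple graph of genus $g$ has $O(|V|+g)$ edges, so our bounds are the same if $n$ counts vertices.

We identify subgraphs with their edge sets and write $\oplus$ for symmetric difference. A subgraph is \EMPH{even} if all its degrees are even. For a set $S$ of faces, the \EMPH{boundary} $\partial S$ is the even subgraph formed by the edges that have a face of $S$ on exactly one side. Even subgraphs $X$ and $Y$ are \EMPH{homologous} if $X\oplus Y$ is a boundary. The homology classes form a vector space over $\Z_2$. On a surface of genus $g$ with $b$ boundary components, its dimension is $\beta=2g+\max\{b-1,0\}$. The class of a closed walk is the class of the set of edges it uses an odd number of times. Homotopic closed walks have the same class.

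\subsection{Duality}

Let $G$ be embedded on a surface without boundary. We identify the vertices of $G$ with the faces of the dual graph $G^*$, and each edge with its dual. The cut between a vertex set $S$ and its complement is then exactly the boundary $\partial S$ in $G^*$. When we compute cuts, we may assume that the surface has no boundary, since capping it with disks does not change the graph.

\subsection{Subroutines}
\label{SS:tools}

We use the following deterministic algorithms.
\begin{enumerate}
\item[(A)] A shortest-path tree in a planar graph can be computed in $O(n)$ time, using only additions and comparisons of weights~\cite{HKRS}. With separators for surface graphs~\cite{Epp}, the same bound holds for embedded graphs of genus $O(\log n)$. We use the non-planar case only in Lemma~\ref{L:disk}.
\item[(B)] A minimum $(s,t)$-cut in a planar graph can be computed in $O(n\log\log n)$ time~\cite{INSW}.
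\item[(C)] A global minimum cut in a planar graph can be computed in $O(n\log\log n)$ time~\cite{LS}.
\end{enumerate}

\section{Slicing into a Disk}
\label{S:disk}

Fix a graph $H$ embedded on a surface $\Sigma$ of genus $g$ with $b$ boundary components. We assume $\beta\ge1$, since otherwise every even subgraph is homologous to the empty one. We first split every edge into two halves of equal weight. Afterward there are no loops, and every edge is a shortest path between its endpoints.

\subsection{The disk}

The following construction is standard~\cite{Epp,EW,CdV}.

\begin{lemma}
\label{L:disk}
In $O(\beta n)$ time we can compute a subgraph $K$ of $H$ that contains the boundary of $\Sigma$, such that slicing $\Sigma$ along $K$ yields a disk. Moreover, $O(\beta)$ vertices, called \EMPH{nodes}, divide $K$ into $O(\beta)$ paths, called \EMPH{segments}. Each segment either lies on the boundary of $\Sigma$ or is a simple shortest path in $H$ with no boundary edges.
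\end{lemma}

\begin{proof}
Let $B$ be the union of the boundary cycles, or a single vertex if $b=0$. Compute a spanning forest $F$ of shortest paths from $B$, with one tree rooted at each vertex of $B$. This is one shortest-path computation in the contracted graph $H/B$, whose genus is at most $g+b$. We use (A) if $g+b\le\log n$ and Dijkstra's algorithm otherwise.

Removing $B\cup F$ does not disconnect $\Sigma$, so some set $C$ of edges outside $B\cup F$ joins the faces into a spanning tree. By Euler's formula, exactly $\beta$ edges are left over. Let $K$ consist of $B$, the leftover edges, and the $2\beta$ paths in $F$ from their endpoints to $B$. Gluing the faces along $C$ gives a disk. The edges of $F\setminus K$ form trees hanging from $K$, and gluing along them one leaf at a time keeps it a disk. The result is $\Sigma$ sliced along $K$.

Let the nodes be the endpoints of the $2\beta$ paths and the vertices where these paths merge. Each segment outside $B$ is then a leftover edge or a subpath of one of these shortest paths.
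\end{proof}

Let $D$ be the resulting disk, regarded as a weighted plane graph. The copies of the nodes are the \EMPH{corners} of $D$. They divide its boundary cycle into $m=O(\beta)$ \EMPH{sides}, each of which includes its two endpoints. Every segment not on the boundary of $\Sigma$ appears as two \EMPH{twin} sides $e$ and $\bar e$. We call the sides that have twins \EMPH{letters}.

From now on, \EMPH{few} means at most $2^{O(\beta)}$.

\subsection{Routes and words}

A \EMPH{route} is a walk in $D$ that may also \EMPH{jump}, at no cost, from a vertex of a letter $e$ to the corresponding vertex of $\bar e$. Its \EMPH{word}, or crossing sequence, lists the letters from which it jumps. The \EMPH{signature} of a word or route has one bit for each pair of twins $\{e,\bar e\}$, namely the parity of the total number of occurrences of $e$ and $\bar e$. A route is \EMPH{closed} if it starts and ends at the same vertex of $D$. Every route projects to a walk in $H$ of the same weight.

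\begin{lemma}
\label{L:routes}
Every closed walk in $H$ is the projection of a closed route. There is a linear map $\eta$ from signatures to homology classes such that every closed route with signature $h$ projects to a walk in class $\eta(h)$.
\end{lemma}

\begin{proof}
Choose a copy in $D$ of each edge of the walk. The copies of a vertex of $K$ correspond to the wedges between its incident edges in $K$, and neighboring wedges are related by a jump. So we can link the chosen edges by jumps.

Now fix a point $o$ inside $D$. For each letter $e$, let $\ell_e$ be a loop in $\Sigma$ that runs through $D$ from $o$ to the midpoint of $e$, and then from the midpoint of $\bar e$ back to $o$; take $\ell_{\bar e}$ to be its reversal. Given a closed route with word $e_1\cdots e_k$, slide each jump to the midpoint of its segment. Because $D$ is a disk, the result is homotopic to $\ell_{e_1}\cdots\ell_{e_k}$. Its class is the sum of the classes of these loops, which is a linear function of the signature.
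\end{proof}

Let $L=m2^m$. A word is \EMPH{admissible} if its length is between $1$ and $L$ and no letter is immediately followed by its twin. It is \EMPH{cyclically admissible} if, in addition, its first and last letters are not twins.

\begin{lemma}
\label{L:short}
For every closed route with nonzero signature, there is a closed route with the same signature and no greater weight whose word is cyclically admissible.
\end{lemma}

\begin{proof}
Among the closed routes with the same signature and no greater weight, choose one with the fewest jumps. It has at least one jump. No portion of it that contains a jump and has signature $0$ can start and end on the same letter $e$. Indeed, $e$ projects to a shortest path, so we could replace that portion by a subpath of $e$.

If a jump from $e$ were cyclically followed by a jump from $\bar e$, these two jumps and the walk between them would be such a portion. If there were more than $L$ jumps, two of them would have the same letter and be preceded by prefixes of the same signature. The route from just before the first to just before the second would again be such a portion.
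\end{proof}

\section{Listing Crossing Sequences}
\label{S:list}

There are far too many admissible words to try them all. In this section we compute a list of few words that can stand in for the rest.

\subsection{Best routes and sleeves}

The \EMPH{type} of an admissible word consists of its length, its signature, its first letter, and its last letter. There are few types. Among all routes from $x$ to $y$ whose words are admissible and of type $\tau$, we call a route \EMPH{best} if it has minimum weight and, subject to that, lexicographically smallest word. We denote this word by $\best_\tau(x,y)$. It exists for all vertices $x$ and $y$, because $D$ is connected.

The \EMPH{sleeve} $D_c$ of an admissible word $c=e_1\cdots e_k$ is built from disjoint copies $D_0,\dots,D_k$ of $D$. For each $i$, we join every vertex of side $e_i$ in $D_{i-1}$ to the corresponding vertex of side $\bar e_i$ in $D_i$ by an edge of weight zero. These edges are the \EMPH{rungs} of the $i$th \EMPH{ladder}. No side of any copy receives two ladders, so the sleeve is a disk, and all the unused sides lie on its boundary.

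Suppose $c$ occurs in the word of a route. The part of the route from just after the preceding jump (or from the start) to just before the following jump (or to the end) is an ordinary walk in $D_c$. We call this walk the \EMPH{trace} of the route in $D_c$.

\begin{lemma}
\label{L:disjoint}
Let $P$ and $Q$ be best routes that start at the same vertex. Suppose their words have distinct prefixes $u$ and $q$ of the same type, and let $c$ be the longest common suffix of $u$ and $q$. Then the corresponding traces of $P$ and $Q$ in $D_c$ are vertex-disjoint.
\end{lemma}

\begin{proof}
Write the words of $P$ and $Q$ as $uv$ and $qv'$. If the traces share a vertex, exchange the parts of $P$ and $Q$ that precede it. We obtain a route $P'$ with word $qv$ and the endpoints of $P$, and a route $Q'$ with word $uv'$ and the endpoints of $Q$. Since $u$ and $q$ have the same type, replacing one by the other preserves both admissibility and type. Thus $w(P')\ge w(P)$ and $w(Q')\ge w(Q)$. The exchange preserves total weight, so both are equalities. The tie-breaking rule now gives $uv\le qv$ and $qv'\le uv'$, and hence $u=q$, a contradiction.
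\end{proof}

This proof uses only one property of lexicographic order: whether replacing a subword by another of the same length makes a word smaller does not depend on the surrounding letters. That property is symmetric under reversal. So Lemma~\ref{L:disjoint} and its consequences have \EMPH{mirror images} for best routes that \emph{end} at the same vertex, with the roles of prefixes and suffixes exchanged.

We will combine Lemma~\ref{L:disjoint} with one fact about planarity. If $p_1,p_2,p_3,p_4$ appear in this order on the boundary of a disk, possibly with coincidences, then every walk from $p_1$ to $p_3$ shares a vertex with every walk from $p_2$ to $p_4$.

\subsection{One source}

Fix a letter $a$. The \EMPH{profile} of a vertex $x$ is the table of words $\best_\tau(x,z)$, where $z$ ranges over the corners and $\tau$ ranges over the types with first letter $a$. A profile has few entries.

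\begin{lemma}
\label{L:one}
Given only the profile of $x$, we can compute in $2^{O(\beta)}$ time a list of few words that contains $\best_\tau(x,y)$ for every vertex $y$ and every type $\tau$ with first letter $a$.
\end{lemma}

\begin{proof}
Call a word \emph{viable} if it is a prefix of one of the words we must list. Let $u$ be an admissible word that starts with $a$ and does not appear in the profile, and let $uf$ and $uf'$ be distinct admissible extensions of $u$ by one letter. We show how to identify one of these two extensions as not viable.

The last jump of $u$ lands on some side of $D$. On the rest of the boundary of $D$, choose a corner $z$ between $f$ and $f'$. Look up $q=\best_\tau(x,z)$, where $\tau$ is the type of $u$. The words $u$ and $q$ are distinct, but they have the same length and last letter. So we can write
\[
u=\cdots e\,c \qquad\text{and}\qquad q=\cdots e'c,
\]
where $e\ne e'$ are letters and $c$ is nonempty. On the boundary of $D_c$, the first copy of $D$ contributes the sides $\bar e$ and $\bar e'$, and the last copy contributes $f$, $z$, and $f'$. After exchanging the names $f$ and $f'$ if necessary, their cyclic order is
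\[
\bar e,\quad \bar e',\quad f,\quad z,\quad f'.
\]
We can read off this order from $u$, $q$, and the order of the sides around $D$. A best route from $x$ to $z$ with word $q$ has a trace from $\bar e'$ to $z$. Any route whose word begins with $uf$ has a trace from $\bar e$ to $f$. These traces must meet, so Lemma~\ref{L:disjoint} implies that $uf$ is not viable.

Now grow a tree of words from the one-letter word $a$. If a word appears in the profile, its children are all its admissible one-letter extensions. Otherwise, we discard extensions by the test above until at most one remains. The tree contains every nonempty viable word. It has depth at most $L$, it branches only at words of the profile, and each word has at most $m$ children. Therefore it contains few words.
\end{proof}

\subsection{All sources}

Let $A$ be the boundary path of $D$ formed by all sides other than $a$. The next lemma resembles the consecutiveness property behind planar multiple-source shortest paths~\cite{Klein}.

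\begin{lemma}
\label{L:changes}
As $x$ moves along $A$, its profile changes few times.
\end{lemma}

\begin{proof}
It suffices to consider one entry $\best_\tau(x,z)$. By the mirror image of Lemma~\ref{L:one}, applied to the vertex $z$ and the last letter of $\tau$, this entry takes few distinct values. We claim that it never returns to an earlier value.

Suppose that $x,x',x''$ appear in this order on $A$, with values $u,q,u$, where $u\ne q$. Write $u=cf\cdots$ and $q=cf'\cdots$, where $f\ne f'$ are letters. The word $c$ begins with $a$, so the path $A$ in the first copy of $D$ lies on the boundary of $D_c$, as do the sides $f$ and $f'$ in the last copy. After exchanging $x$ and $x''$ if necessary, the cyclic order is $x,x',x'',f,f'$. The best routes from $x$ and $x'$ to $z$ have traces from $x$ to $f$ and from $x'$ to $f'$. These traces must meet, contradicting the mirror image of Lemma~\ref{L:disjoint}.
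\end{proof}

\begin{lemma}
\label{L:compute}
We can compute $\best_\tau(x,z)$ for all types $\tau$, vertices $x$, and corners $z$ in $2^{O(\beta)}n$ time.
\end{lemma}

\begin{proof}
Fix $z$ and compute all distances to $z$ in $D$. We find the weights and words of the best routes to $z$, one type at a time, in order of increasing length. A best route of type $\tau$ walks in $D$ to some vertex $y$ of its first letter $e$ and then jumps. If $\tau$ has length $1$, it finishes along a shortest path in $D$. Otherwise, it finishes along a best route of some shorter type, whose words become admissible words of type $\tau$ when $e$ is prepended. So for each vertex $y$ of $e$, we can select the smallest pair (weight, word) for the route from $y$ onward among few known options.

Add a source in the outer face of $D$, and join it to each such $y$ by an edge whose length is this pair. Give every edge of $D$ the length (its weight, $0$). We read words as integers, add pairs coordinatewise, and compare them lexicographically. One planar call to (A) now gives the answer for every $x$. There are few calls, and each operation on pairs takes $2^{O(\beta)}$ time.
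\end{proof}

\begin{theorem}
\label{T:list}
In $2^{O(\beta)}n$ time we can compute a set $W$ of few cyclically admissible words with the following property. For every closed route with nonzero signature, there is a closed route with the same signature and no greater weight whose word is in $W$.
\end{theorem}

\begin{proof}
Compute all profiles by Lemma~\ref{L:compute}. For each letter $a$, scan the corresponding path $A$, and apply Lemma~\ref{L:one} at its first vertex and whenever the profile changes. Let $W$ consist of the cyclically admissible words in these lists. Lemma~\ref{L:changes} gives the bounds on size and time.

Now consider a closed route with nonzero signature. By Lemma~\ref{L:short}, we may assume that its word $e_1\cdots e_k$ is cyclically admissible; let $\tau$ be its type. Move the start of the route to the vertex $x$ where its last jump lands. Then $x$ lies on the side $\bar e_k\ne e_1$, so $x$ is scanned when $a=e_1$. A best route of type $\tau$ from $x$ to $x$ has the same signature and no greater weight. Its word $\best_\tau(x,x)$ is listed, and it is cyclically admissible because it begins with $e_1$ and ends with $e_k$.
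\end{proof}

\section{Homologous Subgraphs and Minimum $(s,t)$-Cuts}
\label{S:st}

Following Kutz~\cite{Kutz}, we handle each word in $W$ by closing its sleeve into an annulus.

\begin{lemma}
\label{L:ring}
Given a cyclically admissible word $u$ with signature $h$, we can compute in $2^{O(\beta)}n\log\log n$ time an even subgraph $Z_u$ of $H$ in class $\eta(h)$ that weighs no more than any closed route with word $u$.
\end{lemma}

\begin{proof}
Identify the first and last copies of $D$ in the sleeve $D_u$. The two ladders at this copy use different sides, and $\Sigma$ is orientable, so the result is an annulus. We regard it as a plane graph with $O(Ln)$ edges and two end faces. The rungs of each ladder are dual to a path between the end faces. Every even subgraph of a plane graph is dual to a cut. Thus the cuts separating the end faces are exactly the even subgraphs with an odd number of rungs in each ladder. Compute the lightest such subgraph $Z$ by applying (B) to the dual graph.

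A closed route with word $u$ is a closed walk in the annulus that uses one rung of each ladder. The edges it uses an odd number of times form a candidate for $Z$, so the route weighs at least $w(Z)$. On the other hand, $Z$ splits into edge-disjoint cycles, which are closed routes whose signatures sum to $h$. Let $Z_u$ be the sum modulo $2$ of their projections. Then $w(Z_u)\le w(Z)$, and $Z_u$ has class $\eta(h)$ by Lemma~\ref{L:routes}.
\end{proof}

\begin{theorem}
\label{T:homology}
Given a graph $H$ with non-negative edge weights, embedded on an orientable surface of genus $g$ with $b$ boundary components, we can compute a minimum-weight even subgraph in every $\Z_2$-homology class in $2^{O(g+b)}n\log\log n$ total time.
\end{theorem}

\begin{proof}
Compute $Z_u$ for every $u\in W$. Form an auxiliary graph whose vertices are the signatures. For each signature $h$ and each word $u\in W$ with signature $h'$, it has an edge from $h$ to $h+h'$ of cost $w(Z_u)$. This graph has few vertices and edges. For every $h$ reachable from $0$, let $Y_h$ be the symmetric difference of the subgraphs $Z_u$ along a cheapest path from $0$ to $h$. Then $Y_h$ has class $\eta(h)$, and its weight is at most the cost of that path.

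Let $X$ be any even subgraph. Split $X$ into edge-disjoint cycles, lift them to closed routes, and let $h$ be the sum of their signatures, so that $X$ has class $\eta(h)$. By Theorem~\ref{T:list} and Lemma~\ref{L:ring}, for each of these routes with nonzero signature there is a word $u\in W$ of the same signature such that $Z_u$ is no heavier than the route. These words give a walk from $0$ to $h$ of cost at most $w(X)$. Thus $Y_h$ is homologous to $X$, and $w(Y_h)\le w(X)$.

It follows that every class has a minimum-weight member among the few subgraphs $Y_h$. To sort them into classes, or to find those homologous to a given subgraph, we need only test whether a symmetric difference is a boundary. Each test takes $O(n)$ time, by two-coloring the faces.
\end{proof}

\begin{corollary}
\label{C:st}
Given a graph $G$ with non-negative edge weights, embedded on an orientable surface of genus $g$, and two vertices $s$ and $t$, we can compute a minimum $(s,t)$-cut in $2^{O(g)}n\log\log n$ time.
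\end{corollary}

\begin{proof}
Inside the faces $s$ and $t$ of $G^*$, draw small triangles $\Delta_s$ and $\Delta_t$, each heavier than all of $G$. Join each triangle by one edge to a vertex of its face, and remove its interior from the surface. The new surface has two boundary components, and its faces still correspond to the vertices of $G$. The boundary of a set $S$ of faces now consists of the cut defined by $S$, together with $\Delta_s$ if $s\in S$ and $\Delta_t$ if $t\in S$.

The even subgraphs homologous to $\Delta_s$ are the subgraphs $\Delta_s\oplus\partial S$. Such a subgraph avoids both triangles exactly when $s\in S$ and $t\notin S$, and in that case it equals the cut defined by $S$. So the lightest one is a minimum $(s,t)$-cut, and Theorem~\ref{T:homology} finds it.
\end{proof}

\section{Global Minimum Cut}
\label{S:global}

Let $G$ have at least two vertices and be embedded on a surface without boundary. By (C), we may assume $g\ge1$. Let $\lambda$ be the weight of a global minimum cut. We may also assume $\lambda>0$, since a search along the edges of positive weight finds a cut of weight zero if there is one. Both sides of a minimum cut then induce connected subgraphs of $G$, because a disconnected side would give a cut of weight at least $2\lambda$.

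Let $H$ be the dual graph $G^*$ with its edges halved, and construct $K$ and $D$ as in Section~\ref{S:disk}. We will show that some minimum cut either separates two of a few chosen faces or can be found within $D$.

\subsection{Terminals}

Fix a face $s$ incident to an edge of $K$. Use Theorem~\ref{T:homology} to compute a minimum-weight even subgraph in each nonzero homology class, and pick one edge from each. The \EMPH{terminals} are the faces incident to the picked edges, together with one face incident to each node of $K$. There are few terminals.

Call a set $S$ of faces \EMPH{optimal} if $S\ne\varnothing$, $s\notin S$, and $w(\partial S)=\lambda$. An edge \EMPH{touches} $S$ if it has a face of $S$ on at least one side, and it is \EMPH{inside} $S$ if it has a face of $S$ on both sides. The exchange in the next proof comes from~\cite[Section 7.2]{CEFN}.

\begin{lemma}
\label{L:trivial}
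Suppose no optimal set contains a terminal, and let $S$ be optimal. Then every even subgraph whose edges all touch $S$ is a boundary.
\end{lemma}

\begin{proof}
Suppose $X$ is a counterexample, and let $Y$ be the minimum-weight subgraph we computed in its class. Write $X\oplus Y=\partial R$; by complementing $R$ if necessary, we may assume $s\notin R$. Let $Z=\partial(R\setminus S)$.

An edge of $Z\setminus\partial S$ has a face of $R\setminus S$ on one side and a face outside $R\cup S$ on the other. It lies in $\partial R$ but not in $X$, so it lies in $Y$. Hence $Z\subseteq\partial S\cup Y$, and comparing the contributions of each edge gives
\[
w(\partial S\oplus Z)+w(Y\oplus Z)\le w(\partial S)+w(Y).
\]
Since $Y\oplus Z$ is homologous to $Y$, it weighs at least $w(Y)$. So $\partial S\oplus Z=\partial(S\cup R)$ weighs at most $\lambda$, and $S\cup R$ is optimal. Every edge of $Y$ lies in $X$ or in $\partial R$ and therefore touches $S\cup R$. In particular the picked edge does, so $S\cup R$ contains a terminal, a contradiction.
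\end{proof}

The following shortcut argument takes the place of Cabello's lemma on contractible cycles~\cite{Cab}.

\begin{lemma}
\label{L:inside}
Suppose no optimal set contains a terminal, and let $S$ be an inclusion-minimal optimal set. Then no edge of $K$ is inside $S$.
\end{lemma}

\begin{proof}
The nonempty even subgraph $\partial S$ contains a simple cycle, which is a boundary by Lemma~\ref{L:trivial}. Since $S$ and its complement are connected in $G$, no nonempty proper subset of $\partial S$ is a boundary. Thus $\partial S$ is itself a simple cycle.

Suppose some edge of $K$ is inside $S$. Follow its segment in both directions until we first reach $\partial S$. Every vertex we meet before then is surrounded by faces of $S$, so it is not a node, and the segment continues. We obtain a shortest path $\pi$ between two distinct vertices of $\partial S$, all of whose edges are inside $S$.

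Replace one of the two paths in $\partial S$ between these vertices by $\pi$. The new cycle weighs at most $\lambda$, and by Lemma~\ref{L:trivial} it equals $\partial R$ for some nonempty set $R$ with $s\notin R$. So $R$ is optimal. The complement of $S$ contains $s$ and is connected by edges that do not touch $S$. None of those edges is in $\partial R$, so $R\subseteq S$. Finally, $R\ne S$ because $\pi\subseteq\partial R$. This contradicts the minimality of $S$.
\end{proof}

\subsection{Summing up}

Let $G'$ be the planar graph obtained from the dual of $D$ by contracting an edge between the outer face and $s$. The graphs $G'$ and $G$ have the same vertices. For any set $S$ with $s\notin S$, the cut defined by $S$ in $G'$ has weight
\[
w(\partial S)+2\,w(\text{edges of $K$ inside $S$}).
\tag{$*$}
\]
Our algorithm computes a minimum $(s,t)$-cut of $G$ for every terminal $t\ne s$ using Corollary~\ref{C:st}, and a global minimum cut of $G'$ using (C). Among these few vertex partitions, it returns the one whose cut in $G$ is lightest.

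If some optimal set contains a terminal $t$, then the minimum $(s,t)$-cut has weight $\lambda$. Otherwise, Lemma~\ref{L:inside} and $(*)$ show that $G'$ has a cut of weight $\lambda$. By $(*)$, no partition costs more in $G$ than in $G'$, so the minimum cut of $G'$ is also a minimum cut of $G$. Together with Corollary~\ref{C:st}, this proves our main result.

\begin{theorem}
Let $G$ be an undirected graph with non-negative edge weights, embedded on an orientable surface of genus $g$. A minimum $(s,t)$-cut for any given vertices $s$ and $t$, and a global minimum cut, can each be computed deterministically in $2^{O(g)}n\log\log n$ time. In particular, both problems can be solved in $g^{O(g)}n\log\log n$ time and in $2^{O(g)}n\log n$ time.
\end{theorem}

\end{document}
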